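\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Xs}{X^\star}
\newcommand{\Ws}{W^\star}
\newcommand{\Zh}{\widehat{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}

\title{The Global Geometry of Low-Rank Matrix Optimization:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Zhu, Li, Tang and Wakin that a well-conditioned low-rank matrix problem has the robust strict saddle property after factorization. The proof rests on one observation: the gradient of the matrix factorization loss is exactly a positive semidefinite linear operator applied to the aligned error. This yields the regularity condition near the solutions. Together with a test along one vector, it also yields the gradient bound between the solutions and the saddles. The hypotheses are unchanged, two regions are enlarged, and three constants improve. One of the five inequalities in the original statement, the gradient bound far from the origin, needs a correction. We prove it as printed for rank $r\le 25$, give a counterexample for every $r\ge 26$, and prove a replacement for all $r$ with the optimal dependence on the rank.
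\end{abstract}

\section{Introduction}

Many estimation problems ask for the minimizer of a smooth function $f:\R^{n\times m}\to\R$ among matrices of rank at most $r$. Following Burer and Monteiro~\cite{BM}, one can remove the constraint by writing the variable as $UV^\T$ with $U\in\R^{n\times r}$ and $V\in\R^{m\times r}$. With a term that balances the two factors~\cite{Tu}, the objective becomes
\begin{equation}\label{eq:G}
G(W):=f(UV^\T)+\frac18\|U^\T U-V^\T V\|_F^2,\qquad W=\begin{bmatrix}U\\ V\end{bmatrix}.
\end{equation}
Zhu, Li, Tang and Wakin~\cite[Theorem 1]{ZLTW} described the whole landscape of this nonconvex function when $f$ is well conditioned on low-rank matrices. They specify five regions. On the first, $G$ satisfies a regularity condition. On the second, it has negative curvature. On the other three, its gradient is large. Such a description is what one needs to show that local search succeeds in polynomial time~\cite{GHJY,Jin}.

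\subsection{Summary of results and outline}

We give a simpler proof of this theorem. As in~\cite{ZLTW}, we compare $G$ with its special case $g$ in which $f(X)=\frac12\|X-\Xs\|_F^2$. Let $Z$ be a minimizer of $g$ nearest to $W$, let $\Zh$ be $Z$ with its lower block negated, and put $\Delta=W-Z$. The matrix $M=W^\T Z$ is positive semidefinite (PSD), and we observe that
\begin{equation}\label{eq:intro}
2\nabla g(W)=(WW^\T+\Zh\Zh^\T)\,\Delta+\Delta\,M .
\end{equation}
The right side is a PSD operator applied to $\Delta$, as it would be for a convex quadratic. This settles the two hardest parts of the theorem.
\begin{itemize}
\item Near the solutions, $M$ is bounded below. The regularity condition then comes from the inequality $\|Ax\|^2\le\|A\|\langle Ax,x\rangle$ for PSD $A$.
\item Between the solutions and the saddles, either $M$ is bounded below and \eqref{eq:intro} makes the gradient large, or $M$ has a small eigenvalue and the gradient is large along the corresponding eigenvector.
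\end{itemize}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} states the theorem and explains the correction that its last inequality requires. Appendix~\ref{app:g} derives \eqref{eq:intro}, Appendix~\ref{app:main} proves the theorem, and Appendix~\ref{app:prop} justifies the correction. The proofs use only calculus and the singular value decomposition (SVD).

\subsection{Relation to existing work}

Several ingredients come from~\cite{ZLTW} and are proved again here: the comparison of $G$ with $g$, the symmetric expression \eqref{eq:sym} for $g$, the rank-one direction of negative curvature, and the pairing of the gradient with $W$ far from the origin. Stacking and aligning the factors is standard~\cite{Tu,ZL}, as is the polarization step in Lemma~\ref{lem:dev}~\cite{Candes,ZLTW18}.

The saving lies in the remaining steps. For the regularity condition, \cite{ZLTW} uses a tuned sum-of-squares inequality in the style of~\cite{Tu}, a separate upper estimate of the gradient, and \cite[Lemma E.1]{BNS}. For the intermediate region, it splits $W$ along the range of the solution and applies Weyl's inequality, Schur's eigenvalue inequality and \cite[Lemma 5.4]{Tu}. Another lemma treats points of large spectral norm. Here \eqref{eq:intro} and the one-line Lemma~\ref{lem:test} replace all of these. We are not aware of an earlier use of \eqref{eq:intro} for this purpose. The nearest idea we know is due to Cui and Xu~\cite{CX}, who use the symmetry of $M$ to view gradient steps near a solution as steps on a strongly convex function. Their argument is local, whereas \eqref{eq:intro} holds at every $W$.

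Region-by-region analyses of the PSD problem appear in~\cite{Li}, which preceded~\cite{ZLTW}, and in~\cite{LTW,LG}, which work on a quotient manifold. Another line of work shows that every point has a large gradient, has negative curvature, or is close to a solution. Ge, Jin and Zheng~\cite{GJZ} give a short proof of this for quadratic losses by evaluating the Hessian along $\Delta$. Zhang, Bi and Lavaei~\cite{ZBL} prove it for general losses under a much weaker conditioning hypothesis than \eqref{eq:c} below. These two statements do not say which alternative holds on each of the five regions, so they do not contain the theorem considered here.

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms; on vectors, $\|\cdot\|$ is the Euclidean norm. The trace inner product is $\langle\cdot,\cdot\rangle$, the $r$-th largest singular value is $\sigma_r(\cdot)$, and $\calO_r$ is the group of $r\times r$ orthogonal matrices. Hessians are written as bilinear forms. A matrix $D\in\R^{(n+m)\times r}$ has upper block $D_U\in\R^{n\times r}$ and lower block $D_V\in\R^{m\times r}$.

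\section{Preliminaries}\label{sec:prelim}

Since $G(WR)=G(W)$ for $R\in\calO_r$, the distance from $W$ to a minimizer $\Ws$ is measured by
\begin{equation}\label{eq:dist}
\dist(W,\Ws):=\min_{R\in\calO_r}\|W-\Ws R\|_F .
\end{equation}
From now on $R$ denotes a matrix that attains this minimum. We use the classical fact that
\begin{equation}\label{eq:procrustes}
W^\T\Ws R\ \text{ is symmetric and PSD.}
\end{equation}
Indeed, $R$ maximizes the trace of this matrix. By the SVD, the maximum equals its nuclear norm, and a square matrix whose trace equals its nuclear norm is symmetric and PSD.

\begin{defi}[Robust strict saddle property~\cite{GHJY,ZLTW}]\label{def:rss}
Let $\Ws$ minimize $G$. We say that $G$ has the $(\alpha,\beta,\gamma,\epsilon,\delta)$-robust strict saddle property if the regularity condition
\[
\langle\nabla G(W),W-\Ws R\rangle\ge\alpha\dist^2(W,\Ws)+\beta\|\nabla G(W)\|_F^2
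\]
holds whenever $\dist(W,\Ws)\le2\delta$, and every $W$ with $\dist(W,\Ws)>\delta$ satisfies $\lambda_{\min}(\nabla^2G(W))\le-\gamma$ or $\|\nabla G(W)\|_F\ge\epsilon$.
\end{defi}

\section{Low-Rank Matrix Optimization in Factored Form}\label{sec:main}

\subsection{Assumptions}

Let $f$ be twice continuously differentiable. The hypotheses, including their normalization, are those of~\cite{ZLTW}.

\begin{assump}\label{as:1}
There is a matrix $\Xs$ of rank $r$ with $\nabla f(\Xs)=0$.
\end{assump}

\begin{assump}\label{as:2}
There is $c\in[0,1)$ such that, whenever $\rank(X)\le2r$ and $\rank(H)\le4r$,
\[
(1-c)\|H\|_F^2\le[\nabla^2f(X)](H,H)\le(1+c)\|H\|_F^2 .
\]
\end{assump}

Take a reduced SVD $\Xs=\Phi\Sigma\Psi^\T$ and put
\[
\sigma:=\sigma_r(\Xs),\qquad \Ws:=\begin{bmatrix}\Phi\Sigma^{1/2}\\ \Psi\Sigma^{1/2}\end{bmatrix}.
\]
Taylor's formula gives $f(X)\ge f(\Xs)$ when $\rank(X)\le r$, and the balancing term vanishes at $\Ws$. Hence $\Ws$ minimizes $G$.

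\subsection{Global geometry}

\begin{thm}\label{thm:main}
Let $\calB:=\{W:\|WW^\T\|_F\le\frac{10}{9}\|\Ws W^{\star\T}\|_F\}$, and cover $\R^{(n+m)\times r}$ by the regions
\begin{align*}
\calR_1&:=\{W:\dist(W,\Ws)\le\sigma^{1/2}\},\\
\calR_2&:=\{W\in\calB:\sigma_r(W)\le(\sigma/2)^{1/2}\},\\
\calR_3'&:=\{W\in\calB:\dist(W,\Ws)>\sigma^{1/2},\ \sigma_r(W)>(\sigma/2)^{1/2},\ \|W\|\le\tfrac{20}{19}\|\Ws\|\},\\
\calR_3''&:=\{W\in\calB:\|W\|>\tfrac{20}{19}\|\Ws\|\},\\
\calR_3'''&:=\{W:W\notin\calB\}.
\end{align*}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold with
\begin{equation}\label{eq:c}
c\le\frac1{100}\,\frac{\sigma^{3/2}}{\|\Xs\|_F\|\Xs\|^{1/2}} .
\end{equation}
Then the function $G$ in \eqref{eq:G} has the following properties.
\begin{enumerate}
\item (Regularity.) On $\calR_1$,
\begin{equation}\label{eq:T1}
\langle\nabla G(W),W-\Ws R\rangle\ge\frac{\sigma}{8}\dist^2(W,\Ws)+\frac{1}{32\|\Xs\|}\|\nabla G(W)\|_F^2 .
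\end{equation}
\item (Negative curvature.) On $\calR_2$,
\begin{equation}\label{eq:T2}
\lambda_{\min}(\nabla^2G(W))\le-\sigma/6 .
\end{equation}
\item (Large gradient.)
\begin{align}
\|\nabla G(W)\|_F&\ge\frac1{20}\sigma^{3/2}&&\text{on }\calR_3',\label{eq:T3}\\
\|\nabla G(W)\|_F&\ge\frac1{50}\|W\|^3&&\text{on }\calR_3'',\label{eq:T4}\\
\|\nabla G(W)\|_F&\ge\frac{1-2c}{20\,r^{1/4}}\|WW^\T\|_F^{3/2}&&\text{on }\calR_3'''.\label{eq:T5}
\end{align}
\end{enumerate}
\end{thm}

Appendix~\ref{app:main} contains the proof.

\begin{remark}
Inequalities \eqref{eq:T1}--\eqref{eq:T4} imply the first four inequalities of \cite[Theorem 1]{ZLTW}. That statement has $\frac1{16}$ and $\frac1{260}$ in \eqref{eq:T1}, where it absorbs $R$ into $\Ws$, and $\frac1{50}$ in \eqref{eq:T3}. Its regions $\calR_2$ and $\calR_3'$ are subsets of ours, since they use $\frac{20}{19}$ in place of $\frac{10}9$. The other three regions are the same.
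\end{remark}

\begin{remark}
The right sides of \eqref{eq:T4} and \eqref{eq:T5} exceed $\sigma^{3/2}/20$, because $\|W\|^2\ge2\sigma$ on $\calR_3''$ and $\|WW^\T\|_F\ge2\sqrt r\,\sigma$ on $\calR_3'''$. Also, \eqref{eq:T1} gives $\|\nabla G(W)\|_F\ge\frac\sigma8\dist(W,\Ws)$ on $\calR_1$. So Definition~\ref{def:rss} holds in every rank with
\[
(\alpha,\beta,\gamma,\epsilon,\delta)=\Big(\frac\sigma8,\ \frac1{32\|\Xs\|},\ \frac\sigma6,\ \frac{\sigma^{3/2}}{20},\ \frac{\sigma^{1/2}}2\Big).
\]
\end{remark}

The fifth inequality of \cite[Theorem 1]{ZLTW} reads
\begin{equation}\label{eq:printed}
\|\nabla G(W)\|_F\ge\frac1{45}\|WW^\T\|_F^{3/2}\qquad\text{on }\calR_3'''.
\end{equation}
The last step of its proof bounds $\langle\nabla G(W),W\rangle$ by $\|\nabla G(W)\|_F\|W\|$, but these two norms are not dual. The next result shows that Theorem~\ref{thm:main} gives \eqref{eq:printed} in every rank in which it is true.

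\begin{prop}\label{prop:rank}
Under the hypotheses of Theorem~\ref{thm:main}, inequality \eqref{eq:printed} holds if $r\le25$. It holds for all $r$ if $\|\nabla G(W)\|_F$ is replaced by $\|\nabla G(W)\|_*$. On the other hand, for every $r$ there is an instance with $c=0$ in which the constant in \eqref{eq:T5} cannot be increased, and \eqref{eq:printed} fails in this instance when $r\ge26$.
\end{prop}

Appendix~\ref{app:prop} contains the proof.

\subsection{Application: Matrix sensing}

\begin{cor}
Let $\Xs$ have rank $r$, and let $\calA$ be a linear map with $\big|\|\calA(H)\|^2-\|H\|_F^2\big|\le c\|H\|_F^2$ whenever $\rank(H)\le4r$, where $c$ satisfies \eqref{eq:c}. Then \eqref{eq:T1}--\eqref{eq:T5} hold for $f(X)=\frac12\|\calA(X-\Xs)\|^2$.
\end{cor}

Indeed, $\nabla f(\Xs)=0$ and $[\nabla^2f(X)](H,H)=\|\calA(H)\|^2$, so both assumptions are met.

\appendices

\section{The Geometry of Low-Rank Matrix Factorization}\label{app:g}

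This appendix concerns the function
\[
g(W):=\frac12\|UV^\T-\Xs\|_F^2+\frac18\|U^\T U-V^\T V\|_F^2 .
\]
Given $W$, take $R$ as in \eqref{eq:dist} and write
\[
Z:=\Ws R,\quad \Zh:=\begin{bmatrix}Z_U\\ -Z_V\end{bmatrix},\quad \Delta:=W-Z,\quad M:=W^\T Z,\quad E:=WW^\T-ZZ^\T .
\]
Then $\|\Delta\|_F=\dist(W,\Ws)$, and $M=M^\T\succeq0$ by \eqref{eq:procrustes}. Since $Z_U^\T Z_U=Z_V^\T Z_V=R^\T\Sigma R$, we have
\begin{equation}\label{eq:Z}
\Zh^\T Z=0,\qquad Z^\T Z\succeq2\sigma I,\qquad \|Z\|^2=\|\Zh\|^2=2\|\Xs\|,\qquad \|ZZ^\T\|_F=2\|\Xs\|_F .
\end{equation}
Define the linear operator
\[
\calL(D):=\tfrac12(WW^\T+\Zh\Zh^\T)D+\tfrac12DM .
\]
It is the sum of a left and a right multiplication by PSD matrices. Hence it is self-adjoint, and
\begin{equation}\label{eq:L}
\langle\calL(D),D\rangle\ge\tfrac12\trace(DMD^\T)\ge0,\qquad
\|\calL\|\le\tfrac12\big(\|W\|^2+\|Z\|^2+\|W\|\|Z\|\big).
\end{equation}

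\begin{lem}\label{lem:id}
For all $W$ and $D$,
\begin{align}
\nabla g(W)&=\tfrac12(E+\Zh\Zh^\T)W=\calL(\Delta),\label{eq:grad}\\
[\nabla^2g(W)](D,D)&=\tfrac14\|DW^\T+WD^\T\|_F^2+\tfrac12\langle E+\Zh\Zh^\T,DD^\T\rangle .\label{eq:hess}
\end{align}
\end{lem}

\begin{proof}
Into $\|E\|_F^2=\|W^\T W\|_F^2-2\|Z^\T W\|_F^2+4\|\Xs\|_F^2$ substitute
\[
\|W^\T W\|_F^2=\|U^\T U-V^\T V\|_F^2+4\|UV^\T\|_F^2,\qquad
\|Z^\T W\|_F^2=\|\Zh^\T W\|_F^2+4\langle UV^\T,\Xs\rangle .
\]
This gives
\begin{equation}\label{eq:sym}
g(W)=\tfrac18\|WW^\T-ZZ^\T\|_F^2+\tfrac14\|\Zh^\T W\|_F^2 .
\end{equation}
The computation did not use the choice of $R$, so we may differentiate \eqref{eq:sym} with $Z$ fixed. We obtain \eqref{eq:hess} and the first equality in \eqref{eq:grad}. For the second, note that $\Zh^\T W=\Zh^\T\Delta$ and, because $W^\T Z=Z^\T W=M$,
\[
EW=WW^\T W-ZM=WW^\T(W-Z)+(W-Z)M .\qedhere
\]
\end{proof}

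\begin{lem}\label{lem:test}
If $v$ is a unit vector with $Wv\ne0$ and $\|Mv\|\le\theta\|Wv\|^2$, then $\|\nabla g(W)\|_F\ge\frac12(1-\theta^2)\|Wv\|^3$.
\end{lem}

\begin{proof}
By \eqref{eq:grad} and $\|W^\T Wv\|\ge v^\T W^\T Wv$,
\[
2\|Wv\|\,\|\nabla g(W)\|_F\ge(Wv)^\T(E+\Zh\Zh^\T)Wv\ge\|W^\T Wv\|^2-\|Mv\|^2\ge(1-\theta^2)\|Wv\|^4 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (Robust Strict Saddle Property of $G$)}\label{app:main}

We keep the notation of Appendix~\ref{app:g} and first compare $G$ with $g$.

\begin{lem}\label{lem:dev}
Under Assumptions~\ref{as:1} and~\ref{as:2}, for all $W$ and $D$,
\begin{align}
|\langle\nabla G(W)-\nabla g(W),D\rangle|&\le c\|E\|_F\|DW^\T\|_F,\label{eq:d1}\\
\|\nabla G(W)-\nabla g(W)\|_F&\le c\|E\|_F\|W\|,\label{eq:d2}\\
|[\nabla^2G(W)-\nabla^2g(W)](D,D)|&\le2c\|DW^\T\|_F^2+c\|E\|_F\|D\|_F^2 .\label{eq:d3}
\end{align}
\end{lem}

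\begin{proof}
Put $X=UV^\T$ and $\varphi(Y)=f(Y)-\frac12\|Y-\Xs\|_F^2$, so that $G(W)-g(W)=\varphi(X)$ and $\nabla\varphi(\Xs)=0$. If $Y,A,H$ have rank at most $2r$ and $\|A\|_F=\|H\|_F=1$, then polarization and Assumption~\ref{as:2} give
\[
|[\nabla^2\varphi(Y)](A,H)|\le\tfrac c4\big(\|A+H\|_F^2+\|A-H\|_F^2\big)=c .
\]
Integrating along the segment from $\Xs$ to $X$, we get
\[
|\langle\nabla\varphi(X),H\rangle|\le c\|X-\Xs\|_F\|H\|_F\qquad\text{whenever }\rank(H)\le2r .
\]
Now let $H=D_UV^\T+UD_V^\T$. The first and second derivatives of $G-g$ along $D$ are
\[
\langle\nabla\varphi(X),H\rangle\qquad\text{and}\qquad[\nabla^2\varphi(X)](H,H)+2\langle\nabla\varphi(X),D_UD_V^\T\rangle .
\]
The off-diagonal blocks of $E$ and of $DW^\T$ show that $\sqrt2\|X-\Xs\|_F\le\|E\|_F$ and $\|H\|_F\le\sqrt2\|DW^\T\|_F$. Also $2\|D_UD_V^\T\|_F\le\|D\|_F^2$. These bounds give \eqref{eq:d1} and \eqref{eq:d3}, and \eqref{eq:d2} follows from \eqref{eq:d1}.
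\end{proof}

Hypothesis \eqref{eq:c} enters in two ways. First, it implies $c\le\frac1{100}$. Second, on $\calB$ we have $\|E\|_F\le\frac{19}9\|ZZ^\T\|_F\le5\|\Xs\|_F$, and therefore
\begin{equation}\label{eq:small}
c\|E\|_F\le\frac{\sigma^{3/2}}{20\|\Xs\|^{1/2}}\le\frac\sigma{20}\qquad\text{on }\calB .
\end{equation}

\subsection{Regularity condition on $\calR_1$}

Here $\Delta^\T\Delta\preceq\sigma I\preceq\frac12Z^\T Z$, so
\[
2M=W^\T W+Z^\T Z-\Delta^\T\Delta\succeq W^\T W+\tfrac12Z^\T Z .
\]
Let $p:=\langle\nabla g(W),\Delta\rangle=\langle\calL(\Delta),\Delta\rangle$. By \eqref{eq:L},
\begin{equation}\label{eq:p}
4p\ge\|\Delta W^\T\|_F^2+\tfrac12\|\Delta Z^\T\|_F^2\ge\sigma\|\Delta\|_F^2 .
\end{equation}
Thus $\|\Delta W^\T\|_F\le2\sqrt p$ and $\|\Delta Z^\T\|_F\le3\sqrt p$. Since $E=W\Delta^\T+\Delta Z^\T$, we get $\|E\|_F\le5\sqrt p$.

Next, $\|Z\|\le\frac32\|\Xs\|^{1/2}$ and $\|W\|\le\|Z\|+\|\Delta\|\le\frac52\|\Xs\|^{1/2}$, so $\|\calL\|\le\frac{25}4\|\Xs\|$. As $\calL$ is PSD, $\|\calL(\Delta)\|_F^2\le\|\calL\|\,p$. Hence \eqref{eq:d2} gives
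\begin{equation}\label{eq:up}
\|\nabla G(W)\|_F\le\tfrac52(1+5c)\sqrt{\|\Xs\|\,p}\le\sqrt{8\|\Xs\|\,p}.
\end{equation}
Finally, \eqref{eq:d1} gives $\langle\nabla G(W),\Delta\rangle\ge(1-10c)p\ge\frac p2+\frac p4$. Bounding $\frac p2$ from below by \eqref{eq:p} and $\frac p4$ by \eqref{eq:up} proves \eqref{eq:T1}.

\subsection{Negative curvature on $\calR_2$}

Let $s=\sigma_r(W)$, so $s^2\le\sigma/2$, and take a unit vector $v$ with $\|Wv\|=s$. The range of $Z$ has dimension $r$, so it contains a unit vector $q$ orthogonal to the first $r-1$ left singular vectors of $W$. Then $\|W^\T q\|\le s$, while $\|Z^\T q\|^2\ge2\sigma$ and $\Zh^\T q=0$ by \eqref{eq:Z}. The direction $D=qv^\T$ has $\|D\|_F=1$, $\|DW^\T\|_F=s$ and $DD^\T=qq^\T$. By \eqref{eq:hess}, \eqref{eq:d3} and \eqref{eq:small},
\[
[\nabla^2G(W)](D,D)\le s^2+\frac{s^2-2\sigma}2+2cs^2+\frac\sigma{20}\le-\frac\sigma4+\frac\sigma{100}+\frac\sigma{20}<-\frac\sigma6 .
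\]
This proves \eqref{eq:T2}.

\subsection{Large gradient on $\calR_3'\cup\calR_3''\cup\calR_3'''$}

\subsubsection{The region $\calR_3'$}
If $\lambda_{\min}(M)\ge\sigma/4$, then \eqref{eq:L} and \eqref{eq:grad} give
\[
\|\nabla g(W)\|_F\ge\tfrac\sigma8\|\Delta\|_F\ge\tfrac18\sigma^{3/2}.
\]
Otherwise the PSD matrix $M$ has a unit eigenvector $v$ with $\|Mv\|<\sigma/4<\frac12\|Wv\|^2$, and Lemma~\ref{lem:test} with $\theta=\frac12$ gives
\[
\|\nabla g(W)\|_F\ge\tfrac38(\sigma/2)^{3/2}\ge\tfrac18\sigma^{3/2}.
\]
Since $\|W\|\le\frac{20}{19}\|Z\|\le\frac32\|\Xs\|^{1/2}$, the deviation \eqref{eq:d2} is at most $\frac3{40}\sigma^{3/2}$ by \eqref{eq:small}. As $\frac18-\frac3{40}=\frac1{20}$, this proves \eqref{eq:T3}.

\subsubsection{The region $\calR_3''$}
Take a unit vector $v$ with $\|Wv\|=\|W\|$. Then $\|Mv\|\le\|Z\|\|W\|\le\frac{19}{20}\|Wv\|^2$, so Lemma~\ref{lem:test} gives $\|\nabla g(W)\|_F\ge\frac{39}{800}\|W\|^3$. Since $\|W\|^2\ge2\sigma$, the deviation \eqref{eq:d2} is at most $\frac1{40}\|W\|^3$ by \eqref{eq:small}. As $\frac{39}{800}-\frac1{40}>\frac1{50}$, this proves \eqref{eq:T4}.

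\subsubsection{The region $\calR_3'''$}
Put $a=\|WW^\T\|_F$ and $e=\|E\|_F$. Here $\|ZZ^\T\|_F<\frac9{10}a$, so $e>\frac a{10}$. By \eqref{eq:grad},
\[
\langle\nabla g(W),W\rangle\ge\tfrac12\langle E,WW^\T\rangle=\tfrac14\big(e^2+a^2-\|ZZ^\T\|_F^2\big)\ge\tfrac14e^2+\tfrac{19}{400}a^2 .
\]
With \eqref{eq:d1} and $c<\frac1{40}$, this yields
\begin{equation}\label{eq:radial}
\langle\nabla G(W),W\rangle\ge e\Big(\frac e4-ca\Big)+\frac{19}{400}a^2\ge\frac a{10}\Big(\frac a{40}-ca\Big)+\frac{19}{400}a^2=\frac{1-2c}{20}\,a^2 .
\end{equation}
Since $\|W\|_F^2=\trace(W^\T W)\le\sqrt r\,a$, the Cauchy--Schwarz inequality gives \eqref{eq:T5}. Theorem~\ref{thm:main} is proved.\hfill$\square$

\section{Proof of Proposition~\ref{prop:rank}}\label{app:prop}

Inequality \eqref{eq:T5} implies \eqref{eq:printed} when $1-2c\ge\frac49r^{1/4}$. By \eqref{eq:c} and $\|\Xs\|_F\ge\sqrt r\,\sigma$, we have $c\le1/(100\sqrt r)$. For $r\le16$ this gives $1-2c\ge0.98>\frac89$. For $17\le r\le25$ it gives $1-2c\ge0.995>\frac49\sqrt5$. So \eqref{eq:printed} holds for $r\le25$.

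The nuclear norm version follows from \eqref{eq:radial}, because $\langle\nabla G(W),W\rangle\le\|\nabla G(W)\|_*\|W\|$ and $\|W\|\le a^{1/2}$.

For the last claim, take $n=m=r$, $\Xs=I$ and $f(X)=\frac12\|X-I\|_F^2$, so that $c=0$. The point with $U=V=tI$, $t>0$, lies in $\calR_3'''$ when $t^2>\frac{10}9$. Both blocks of $\nabla G(W)$ equal $t(t^2-1)I$, and $\|WW^\T\|_F=2t^2\sqrt r$. Therefore
\[
\frac{\|\nabla G(W)\|_F}{\|WW^\T\|_F^{3/2}}=\frac{1-t^{-2}}{2\,r^{1/4}}\longrightarrow\frac1{20\,r^{1/4}}\qquad\text{as }t^2\downarrow\frac{10}9 .
\]
The limit is the constant in \eqref{eq:T5}. It is smaller than $\frac1{45}$ exactly when $r>(9/4)^4\approx25.6$.\hfill$\square$

\end{document}
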